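# Extremal elements, cubic norm structures and quadrangular algebras: short proofs without geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Medts and Meulewaeter showed that simple Lie algebras generated by extremal elements have, under geometric hypotheses, exponential automorphisms in every characteristic and gradings coordinatized by cubic norm pairs and quadrangular algebras. We give short proofs of their three main theorems that use no incidence geometry. We remove all restrictions on the field and, in two of the theorems, the hypothesis that lines exist. We also cover cases in characteristic 2 where a uniqueness statement used in the original proofs fails.

## 1. Results

Let $k$ be any field. Lie algebras may be infinite-dimensional. A nonzero element $z$ of a Lie algebra $L$ is *extremal* if there is a linear form $g_z$ such that, for all $u,v\in L$,
$$
\begin{aligned}
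[z,[z,u]]&=2g_z(u)z,&&\text{(E1)}\\
[[z,u],[z,v]]&=g_z([u,v])z+g_z(v)[z,u]-g_z(u)[z,v],&&\text{(E2)}\\
[z,[u,[z,v]]]&=g_z([u,v])z-g_z(v)[z,u]-g_z(u)[z,v].&&\text{(E3)}
\end{aligned}
$$
We take $g_z=0$ if this is possible; otherwise $z$ is *pure*. Let $E$ be the set of extremal elements.

A *line* is a 2-dimensional abelian subalgebra contained in $E\cup\{0\}$. A *symplectic pair* consists of two linearly independent commuting extremal elements whose sum is not extremal. A *hyperbolic pair* is a pair $x,y\in E$ with $g_x(y)=1$. It defines a grading $L_{-2}\oplus\dots\oplus L_2$ (see §2). If a second hyperbolic pair has grading $(L'_j)$, we write $L_{i,j}=L_i\cap L'_j$.

**Theorem A.** *Let $K/k$ be a Galois extension such that $L\otimes K$ is simple and generated by pure extremal elements. Let $x,y\in L$ be a hyperbolic pair. For every $l\in L_1$, the algebra $L$ has an automorphism $1+\operatorname{ad}l+\alpha_2+\alpha_3+\alpha_4$ with $\alpha_nL_i\subseteq L_{i+n}$.*

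A *cubic norm pair* (or twin cubic norm structure) consists of spaces $J,J'$ with a bilinear pairing $T$, written in either order. Each space carries a function $N$ to $k$ and a quadratic map $\sharp$ to the other space, with polarization $\times$. For $a,b,b'$ in the same space, $T(a,b\times b')$ is symmetric, $N(\lambda a)=\lambda^3N(a)$, and
$$
\begin{aligned}
&N(a+b)=N(a)+T(b,a^\sharp)+T(a,b^\sharp)+N(b),\qquad T(a,a^\sharp)=3N(a),&&\text{(P1)}\\
&a^{\sharp\sharp}=N(a)a,\qquad N(a^\sharp)=N(a)^2,&&\text{(P2)}\\
&a^\sharp\times(a\times b)=N(a)b+T(b,a^\sharp)a,&&\text{(P3)}\\
&a^\sharp\times b^\sharp+(a\times b)^\sharp=T(b,a^\sharp)b+T(a,b^\sharp)a.&&\text{(P4)}
\end{aligned}
$$
It is a *cubic norm structure* if $J=J'$ with the same maps, $T$ is symmetric, and there is an element $1\ne0$ with $1^\sharp=1$ and $1\times a=T(a,1)1-a$.

**Theorem B.** *Let $L$ be simple, generated by pure extremal elements, and contain a line. Then there are hyperbolic pairs $(x,y)$, $(c,q)$ giving a bigrading of shape $G_2$. The elements $x$, $y$, $c$, $q$, $d=[x,q]$, $p=[y,c]$ span*
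$$L_{-2,-1},\quad L_{2,1},\quad L_{-1,-2},\quad L_{1,2},\quad L_{-1,1},\quad L_{1,-1}.$$
*The other components are $L_{0,0}$, $J=L_{-1,-1}$, $J'=L_{-1,0}$, $[y,J]$, $[y,J']$, $[q,J]$ and $[p,J']$.*

*Moreover $(J,J')$ is a cubic norm pair with $T$ nondegenerate such that, for $a,a'\in J$ and $f,f'\in J'$,*
$$[a,f]=T(a,f)x,\qquad a\times a'=[a,[a',q]],\qquad f\times f'=-[f,[f',p]],\tag{1}$$
*and $q+[a,q]+a^\sharp+N(a)x$ and $p+[f,p]-f^\sharp+N(f)x$ are extremal. If $N\neq0$, then after rescaling $(c,q)$ and identifying $J'$ with $J$ it is a cubic norm structure.*

A *quadrangular algebra* [W, MW] consists of a regular quadratic space $(V,Q)$ with polar form $T$, a vector $e$ with $Q(e)=1$, a space $X$ (possibly zero), bilinear maps $X\times V\to X$, $(a,v)\mapsto av$, and $h:X\times X\to V$, and a map $\theta:X\times V\to V$. Put $\bar v=T(v,e)e-v$. The axioms are the following, for some scalar functions $\gamma,\phi$.

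1. $ae=a$.
2. $(av)\bar v=Q(v)a$.
3. $h(a,bv)=h(b,av)+T(h(a,b),e)v$.
4. $T(h(av,b),e)=T(h(a,b),v)$.
5. $\theta(a,v)$ is linear in $v$.
6. $\theta(\lambda a,v)=\lambda^2\theta(a,v)$.
7. $\theta(a+b,v)=\theta(a,v)+\theta(b,v)+h(a,bv)-\gamma(a,b)v$.
8. $\theta(av,w)=Q(v)\overline{\theta(a,\bar w)}-T(w,\bar v)\overline{\theta(a,v)}+T(\theta(a,v),\bar w)\bar v+\phi(a,v)w$.
9. $a\,\theta(a,v)=(a\,\theta(a,e))v$.

**Theorem C.** *Let $L$ be simple, generated by pure extremal elements, and contain a symplectic pair. Then there are hyperbolic pairs $(x,y)$, $(c,d)$ giving a bigrading of shape $BC_2$. The elements $x,y,c,d$ span $L_{-2,0},L_{2,0},L_{0,-2},L_{0,2}$, and all other components have $|i|,|j|\le1$.*

*Moreover $V=L_{-1,-1}$ and $X=L_{-1,0}$ form a quadrangular algebra with*
$$T(u,v)x=[u,[v,d]],\qquad av=[[d,e],[[y,v],a]],\qquad h(a,b)=[a,[b,[y,e]]].\tag{2}$$
*The element $d+[v,d]+Q(v)x$ is extremal, and $\theta(a,v)$ is the $V$-component of $\Theta_a[y,v]$ for an $a$-exponential automorphism $\Theta_a$ (see §3). The forms $T$ and $T(h(\cdot,\cdot),e)$ are nondegenerate.*

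### Previous work and what is new

These are the three main theorems of De Medts and Meulewaeter [DM], where the following additional hypotheses are made:

- in A, that $K\ne\mathbb F_2$ and that $L\otimes K$ contains a line;
- in B, that $|k|\ge4$;
- in C, that $|k|\ge3$ and that a line exists over a Galois extension of degree at most 2.

I know of no other proof in comparable generality. In characteristic other than $2,3,5$, the usual exponential series gives Theorem A [BDS, Lemma 3.1.7]. The later papers [S, DW] go in the converse direction, constructing Lie algebras and automorphisms from a given cubic norm pair.

The proof in [DM] uses root filtration spaces, symplecta, polar spaces and generalized hexagons to show that $L_1$ is spanned by extremal elements. It uses this geometry again to find the two gradings. The present proof differs in four ways.

- Exponentials come from comparing two gradings that split one filtration. The spanning theorem is not needed.
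- The two gradings are found by linear algebra. The only results we import about extremal elements are the three basic facts in §2.
- One recursion, (4), supplies the numerical identities that the coordinatizations need.
- We do not use the assertion that an $l$-exponential is unique up to $\exp(ky)$ [DM, Theorem 3.13(v)]. It fails for $\mathfrak{psl}_4$ in characteristic 2. The maps $\sharp$, $Q$ and $\theta$ can then depend on choices, and §6 is devoted to this point.

Several ingredients are taken from [DM]: the formulas for the structure maps, the arguments for Lemma 5(a),(d), the base point construction in §4.3, the method of applying an exponential to a vanishing bracket, and the idea of obtaining axiom 8 by conjugation. All are proved here. The linear algebra in Lemma 2 is standard; see for example [B, Lemma 3.2].

## 2. Preliminaries

Let $L$ be generated by extremal elements. We use the following facts from Cohen and Ivanyos [CI, Lemmas 15 and 16, Propositions 20 and 22, Corollary 23].

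**(F1)** The set $E$ spans $L$. The forms $g_z$ are unique, and $g_z=g(z,\cdot)$ for a symmetric bilinear form $g$ satisfying $g([u,v],w)=g(u,[v,w])$.

**(F2)** For $z\in E$, the map $\exp(z):u\mapsto u+[z,u]+g(z,u)z$ is an automorphism.

**(F3)** A hyperbolic pair $(x,y)$ defines a $\mathbb Z$-grading $L=L_{-2}\oplus\dots\oplus L_2$, reversed by interchanging $x$ and $y$. The element $\xi=[x,y]$ acts on $L_i$ as $i$, and
$$L_{-2}=kx,\quad L_{\le-1}=kx+[x,x^\perp],\quad L_{\le0}=\{u:[x,u]\in kx\},\quad L_{\le1}=x^\perp .$$
In particular, the filtration $(L_{\le i})$ depends only on $x$.

From now on assume that $g$ is nondegenerate. This holds if $L$ is simple and generated by pure extremal elements, since the radical of $g$ is a proper ideal. It persists under field extension. Every extremal element then belongs to a hyperbolic pair.

By (F3), $\operatorname{ad}x:L_1\to L_{-1}$ has inverse $-\operatorname{ad}y$. The grading is *orthogonal*, meaning that $g(L_i,L_j)=0$ unless $i+j=0$. For $i=\pm2$ this is (F3). For $i=\pm1$ it follows by associativity from $L_{-1}=[x,L_1]$ and $L_1=[y,L_{-1}]$.

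The subalgebra generated by $x,y,L_1$ contains $L_{-1}$ and is normalized by $L_0$. It is therefore an ideal, and equals $L$ if $L$ is simple.

Direct substitution shows that the *Weyl element* $\omega=\exp(y)\exp(x)\exp(y)$ interchanges $x$ and $y$, and that
$$\omega=\operatorname{ad}y\ \text{ on }L_{-1},\qquad \omega=1+\operatorname{ad}x\operatorname{ad}y\ \text{ on }L_0,\qquad\omega=\operatorname{ad}x\ \text{ on }L_1.\tag{3}$$

If $x,y$ are homogeneous for another orthogonal grading, then (F3) shows that each $L_i=L_{\le i}\cap L_{\ge i}$ is a graded subspace. We then have a bigrading, and $g$ pairs opposite components nondegenerately.

**Lemma 1.** *In an orthogonal grading, the highest and lowest nonzero components of an extremal element are extremal. If $z,z',z+z'\in E$, then $kz+kz'\subseteq E\cup\{0\}$.*

*Proof.* With $g_z=g(z,\cdot)$, the equations (E1)–(E3) are homogeneous quadratic equations in $z$. This gives the second claim. For the first, take $u,v$ homogeneous and compare the terms of extreme degree. ∎

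## 3. Exponentials

Fix a hyperbolic pair $(x,y)$. By symmetry we may prove Theorem A for $L_{-1}$ in place of $L_1$. Let $U$ be the group of automorphisms $\alpha=1+\alpha_1+\dots+\alpha_4$ with $\alpha_nL_i\subseteq L_{i-n}$.

For $\alpha\in U$, write $\alpha\xi=\xi+a-\nu x$ with $a\in L_{-1}$. Comparing degrees in $\alpha\circ\operatorname{ad}\xi=\operatorname{ad}(\alpha\xi)\circ\alpha$ gives
$$n\alpha_n=\operatorname{ad}(a)\,\alpha_{n-1}-\nu\operatorname{ad}(x)\,\alpha_{n-2}\qquad(\alpha_0=1,\ \alpha_{-1}=0).\tag{4}$$
In particular $\alpha_1=\operatorname{ad}a$, and we call $\alpha$ an *$a$-exponential*.

The map $\alpha\mapsto a$ is a homomorphism. For $\lambda\neq0$, multiplying each $L_i$ by $\lambda^{-i}$ is an automorphism of $L$. Conjugating $\alpha$ by it gives the $\lambda a$-exponential $\sum\lambda^n\alpha_n$; we call this *scaling*. So the image of $U$ in $L_{-1}$ is a subspace.

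**Lemma 2.** *If $z\in E$ and $g(x,z)=1$, there is a unique $\alpha\in U$ with $\alpha y=z$. It preserves every orthogonal grading for which $x,y,z$ are homogeneous.*

*Proof.* Let $(\tilde L_i)$ be the grading of $(x,z)$. By (F3), the gradings $(L_i)$ and $(\tilde L_i)$ split the same filtration. Each therefore identifies $L$, as a Lie algebra, with the associated graded algebra. Composing the two identifications gives $\alpha\in U$ with $\alpha L_i=\tilde L_i$. Since $z-y\in x^\perp=L_{\le1}$, we have $\alpha y=z$.

Conversely, any $\alpha\in U$ with $\alpha y=z$ fixes $x$, so it maps $L_i$ to $\tilde L_i$. Thus on $L_i$ it is the projection to $\tilde L_i$ along $L_{\le i-1}$. This proves uniqueness. It also proves the last claim, because these three subspaces are then graded. ∎

**Proposition 3.** *Every $a\in L_{-1}$ has an $a$-exponential.*

*Proof.* Write $z=\sum z_i$ with $z_i\in L_i$. By (F1), the elements $a=[x,z_1]$ with $z\in E$ span $L_{-1}$, so it suffices to treat these.

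If $z_2\neq0$, we may assume $z_2=y$. Then $z=\alpha y$ for a $b$-exponential $\alpha$, by Lemma 2. Hence $z_1=[b,y]$ and $a=b$.

If $z_2=0\neq z_1$, then $z_1$ is extremal by Lemma 1. So is $a=\omega z_1$, and $\exp(a)$ is an $a$-exponential. ∎

**Proof of Theorem A.** Only descent remains. The grading of $L\otimes K$ is Galois-invariant, so it is defined over $k$. For $a\in L_{-1}$, Proposition 3 gives an $a$-exponential $\alpha$ over $K$. It is determined by $\alpha y$, so it is defined over a finite Galois extension $F/k$. Let $\Gamma=\operatorname{Gal}(F/k)$, work over $F$, and choose $t\in F$ of trace 1.

Suppose $\alpha_1,\dots,\alpha_{n-1}$ are $\Gamma$-invariant, where $2\le n\le4$. Put
$$D=\{\beta_n:\beta\in U,\ \beta_1=\dots=\beta_{n-1}=0\}.$$
This is an additive group, closed under multiplication by $n$-th powers. For $\sigma\in\Gamma$ it contains $(\alpha^{-1}\sigma(\alpha))_n=\sigma(\alpha_n)-\alpha_n$.

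If $n\ne0$ in $k$, then (4) and (F2) show that $D$ is $F\operatorname{ad}x$ or $0$; put $s=t$. Otherwise $n$ is a power of the characteristic; put $s=t^n$. In both cases $s$ has trace 1 and $\sigma(s)D\subseteq D$. Hence
$$\sum_\sigma\sigma(s\alpha_n)-\alpha_n=\sum_\sigma\sigma(s)\bigl(\sigma(\alpha_n)-\alpha_n\bigr)$$
equals some $\beta_n\in D$. The components of $\alpha\beta$ are now invariant up to index $n$. Doing this for $n=2,3,4$ gives an $a$-exponential defined over $k$. ∎

**Lemma 4.** *Let $z\in E$.*

(a) *If $z\in L_{\le0}$, then $[x,z]=0$.*

(b) *If $z\in L_{\le-1}\setminus kx$, then $z+kx\subseteq E$.*

(c) *If $g(x,z)=0$ and $[x,z]\neq0$, then $[x,z]\in E$.*

*Proof.* (a) If $[z,x]=\lambda x$, then $\lambda^2x=2g(z,x)z=0$.

(b) An $a$-exponential sends $z$ to $z+[a,z]=z+g([y,a],z)x$. By nondegeneracy the coefficient takes all values.

(c) By (a), $z_1\ne0$. So $[x,z_1]=\omega z_1$ is extremal by Lemma 1, and (b) applies to it. ∎

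## 4. Proof of Theorem B

### 4.1. The bigrading

We first find $c,d\in E$ with $g(c,d)=0$ and $[c,d]\ne0$. Suppose instead that orthogonal extremal elements always commute. Take a line $kx+kc$ and a hyperbolic pair $(x,y)$. We may assume $g(c,y)=0$, so that $c$ commutes with $x,y$ and lies in $L_0$.

For $a\in L_{-1}$, let $z=\alpha y$ with $\alpha$ an $a$-exponential. The extremal element $c-g(c,z)x$ is orthogonal to $z$, so it commutes with $z$. In degree 1 this says $[c,[a,y]]=0$. Thus $c$ centralizes $x,y,L_1$ and hence $L$, a contradiction.

Take such $c,d$ and put $x=[c,d]$. It is extremal by Lemma 4(c), and it commutes with and is orthogonal to $c$ and $d$. Choose a hyperbolic pair $(x,y)$. The elements $c-\lambda x=\exp(\lambda d)c$ and $d+\lambda x=\exp(\lambda c)d$ are extremal, so we may arrange that $g(c,y)=g(d,y)=0$.

Now $c\in L_{-1}\oplus L_0$, and (E2) gives $c=[[c,d],[c,y]]=[c,\xi]$. So $c\in L_{-1}$, and likewise $d\in L_{-1}$. Put $p=\omega c=[y,c]$ and $q=-\omega d=[d,y]$. These are extremal, and
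$$g(c,q)=g(d,p)=1,\qquad[x,q]=d,\qquad[x,p]=-c,\qquad[q,p]=y.$$

Take the second grading from $(c,q)$. Since $[c,x]=0$, $[q,x]\notin kq$ and $x\notin kc$, the element $x$ has bidegree $(-2,-1)$. So $y$ has bidegree $(2,1)$. All components other than $kx,ky,kc,kq$ have $|i|,|j|\le1$. The isomorphisms $\operatorname{ad}y:L_{-1}\to L_1$, $\operatorname{ad}q:L'_{-1}\to L'_1$ and $\operatorname{ad}c:L'_1\to L'_{-1}$ give the list in Theorem B. For example, $L_{0,-1}=[c,[y,J']]=[p,J']$.

By (3), $\omega$ maps $(c,q)$ to $(p,d)$ and $L_{i,j}$ to $L_{-i,j-i}$. So the grading of the pair $(d,p)$ gives $L_{i,j}$ the degree $i-j$.

Define $T$ and $\times$ by (1). The pairing $T(a,f)=g([y,a],f)$ is nondegenerate. Both cross products and both forms $T(\cdot,\cdot\times\cdot)$ are symmetric, since $[J,J]=[J',J']=0$. If $J=0$ there is nothing more to prove, so assume $J\neq0$.

### 4.2. The cubic norm pair

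Put
$$
\begin{aligned}
A&=\{(a,s,n)\in J\times J'\times k:\ q+[a,q]+s+nx\in E\},\\
A'&=\{(f,s,n)\in J'\times J\times k:\ p+[f,p]-s+nx\in E\}.
\end{aligned}
$$

**Lemma 5.** *The following statements hold, and also hold with $(A,J)$ and $(A',J')$ interchanged. Let $(a,s,n),(b,t,m)\in A$.*

(a) *Every element of $J$ is the first entry of a triple in $A$.*

(b) *$(\lambda a,\lambda^2s,\lambda^3n)\in A$, $\ 2s=a\times a$ and $3n=T(a,s)$.*

(c) *The "sum" $(a+b,\ s+t+a\times b,\ n+m+T(b,s)+T(a,t))$ lies in $A$.*

(d) *$(s,na,n^2)\in A'$.*

(e) *If $a=0$, then $n=0$ and $b\times(s\times f)=T(b,f)s-T(b,s)f$ for all $f\in J'$.*

*Proof.* The substitution $(c,d,p,q)\mapsto(d,-c,-q,p)$ preserves the set-up and interchanges $J$ and $J'$. It negates $T$ and the cross product on $J'$. It replaces $A$ by $A'$ with second entries negated, and $A'$ by $A$ with third entries negated. These signs cancel in each statement; in (d), use also (b) with $\lambda=-1$. So it suffices to treat $A$.

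(a) For $a\in J$, an $a$-exponential $\alpha$ fixes $d$, since $[a,d]=0$. So it preserves the filtration by $i-j$, and $\alpha q=q+[a,q]+s+\lambda d+nx$ with $s\in J'$. Now apply $\exp(-\lambda x)$.

For the remaining parts put $z=q+[a,q]+s+nx$, which is homogeneous for the degree $i-j$. Lemma 2, applied to the pair $(c,q)$, gives an automorphism $\alpha$ with $\alpha q=z$. Each $\alpha_r$ has bidegree $(-r,-r)$, and $\alpha_1=\operatorname{ad}a$.

(b) The first claim is scaling. For the others, apply (4) to $q$. Here $\nu=0$, because $L_{-2,-2}=0$.

(c) The map $\alpha$ fixes $x$ and $b$. It sends $t$ to $t+T(a,t)x$, and $[b,q]$ to $[b,z]=[b,q]+a\times b+T(b,s)x$. Apply it to $q+[b,q]+t+mx$.

(d) If $n=0$, then $s$ is zero or extremal by Lemma 1, and $p+[s,p]=\exp(s)p\in E$. Suppose $n\neq0$. The Weyl element of $(d,p)$ shows that
$$[z,p]=y+[a,y]+[s,p]-nc$$
is extremal. Applying $\omega$ gives $x+a+[s,p]-np$. Multiplying each $L_i$ by $(-n)^{-i}$ then gives $n^2x-na+[s,p]+p$.

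(e) Apply (E2) to $z=q+s+nx$ with $u=b$ and $v=[p,f]$. We have
$$[z,u]=[q,b]-T(b,s)x,\qquad [z,v]=[y,f]+s\times f,\qquad [u,v]=T(b,f)c,$$
and $g(z,u)=g(z,v)=0$. Hence
$$[[q,b],[y,f]]+b\times(s\times f)+T(b,s)f=T(b,f)(q+s+nx).$$
Compare the components in $J'$ and in $kx$, noting that $T\ne0$. ∎

If $(a,s,n),(a,t,m)\in A$, then adding $(a,s,n)$ and $(-a,t,-m)$ and using (e) gives
$$(0,s-t,0)\in A,\qquad n-m=T(a,s-t).\tag{5}$$

Assume that neither $A$ nor $A'$ contains a triple $(0,r,0)$ with $r\ne0$. By (b), this is automatic in characteristic other than 2. The remaining case is treated in §6.2.

By (a) and (5), each of $A$, $A'$ is the graph of a map $a\mapsto(a^\sharp,N(a))$. Now (b) and (c) show that $\sharp$ is quadratic with polarization $\times$, that $N(\lambda a)=\lambda^3N(a)$, and that (P1) holds. Statement (d) is (P2).

Identities (P3) and (P4) are the coefficients of $\lambda$ and $\lambda^2$ in
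$$(a+\lambda b)^{\sharp\sharp}=N(a+\lambda b)(a+\lambda b).$$
The coefficients of $1$ and $\lambda^4$ already agree, so three nonzero values of $\lambda$ suffice.

If $|k|\le3$, pass to the quadratic extension. Lemma 5 still holds there, and so does our assumption. Indeed, over $\mathbb F_4$ the vectors $r$ with $(0,r,0)\in A$ form a Galois-stable subspace by (b) and (c), and such a subspace is spanned by its rational vectors. The same applies to $A'$.

### 4.3. A base point

Suppose $N\neq0$. By (P2), there is $o\in J$ with $N(o)\ne0$. Replacing $(c,q)$ by $(\lambda c,\lambda^{-1}q)$ divides $\sharp$ and $N$ by $\lambda$ on $J$, and multiplies them by $\lambda$ on $J'$. So we may assume $N(o)=1$. Then $o'=o^\sharp$ satisfies $o'^\sharp=o$ and $N(o')=1$. Put
$$\sigma a=T(a,o')o'-o\times a\quad(a\in J),\qquad\sigma'f=T(o,f)o-o'\times f\quad(f\in J').$$
With $t=T(a,o')$, identities (P1) and (P3) give $T(o,\sigma a)=t$ and $o'\times\sigma a=to-a$. Thus $\sigma'\sigma=1$, and symmetrically $\sigma\sigma'=1$. By (P3) and (P4),
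$$(\sigma a)^\sharp=(o\times a)^\sharp-ta=\sigma'(a^\sharp).$$

Identify $J$ with $J'$ through $\sigma$. The two maps $\sharp$ then agree, and so do the two norms, by (P2). The form $T(a,\sigma b)$ is visibly symmetric. Since $\sigma o=o'$, we have $o^\sharp=o$, and the definition of $\sigma$ becomes $o\times a=T(a,o)o-a$. This is a cubic norm structure. ∎

## 5. Proof of Theorem C

### 5.1. The bigrading and the quadratic form

Let $x,c$ be a symplectic pair and choose a hyperbolic pair $(x,y)$. Then $c\in L_{\le0}$, and $c\notin L_{\le-1}$ by Lemma 4(b). Replace $c$ by its component in $L_0$. It is extremal by Lemma 1, and it commutes with $x,y$ by Lemma 4(a).

Choose a hyperbolic pair $(c,d)$. Then $x,y\in L'_{\le0}$. Replace $x,y$ by their components in $L'_0$. This does not change $g(x,y)$, so they still form a hyperbolic pair by Lemma 1. By Lemma 4(a) they commute with $c,d$. This gives the required bigrading.

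Put $X'=L_{0,-1}$. For $v\in V$ put
$$v^+=[y,v]\in L_{1,-1},\qquad v^-=[d,v]\in L_{-1,1}.$$
The four spaces $L_{\pm1,\pm1}$ are isomorphic. They are nonzero, since otherwise the generators $x,y,L_1$ of $L$ would all lie in $L'_0$.

Define $T$ by (2). It is symmetric because $[V,V]=0$. We have $T(u,v)=-g(u^+,v^-)$, so $T$ is nondegenerate and is unchanged when the two hyperbolic pairs are interchanged. Thus
$$[v^-,u]=T(u,v)x,\qquad[v^+,u]=T(u,v)c,\qquad[v^+,x]=[v^-,c]=v.\tag{6}$$

A $v$-exponential sends $d$ to $d+[v,d]+\lambda x$, where $2\lambda=T(v,v)$ by (4). Choose one for each vector $v_r$ of an ordered basis of $V$, with coefficient $\lambda_r$, and put
$$Q\Bigl(\sum t_rv_r\Bigr)=\sum t_r^2\lambda_r+\sum_{r<s}t_rt_sT(v_r,v_s).$$
This quadratic form has polar form $T$. By scaling and composing the chosen exponentials, we obtain for every $v\in V$ a $v$-exponential $\alpha$ with $\alpha d=d+[v,d]+Q(v)x$. In particular this element is extremal.

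Let $\mu c$ be the $(0,-2)$-component of $\alpha y=y-v^++\cdots$. The equation $g(\alpha d,\alpha y)=0$ reads $\mu-T(v,v)+Q(v)=0$, so $\mu=Q(v)$. The $(0,0)$-component of $[\alpha d,\alpha y]=0$ now gives
$$[v^-,v^+]=Q(v)H,\qquad\text{where }H=[c,d]-[x,y].\tag{7}$$
The element $H$ acts on $L_{i,j}$ as $j-i$. Since $Q\neq0$, we can rescale $(x,y)$ so that $Q(e)=1$ for some $e\in V$.

### 5.2. Axioms 1–4

Define $av=[e^-,[v^+,a]]$ and $h$ by (2). Since $[v^-,X]=[v^+,X']=0$, equation (7) says that both composites of
$$\operatorname{ad}v^+:X\to X'\qquad\text{and}\qquad\operatorname{ad}v^-:X'\to X$$
are multiplication by $Q(v)$. Taking $v=e$, and polarizing, we get
$$ae=a,\qquad[e^+,av]=[v^+,a],\qquad[v^-,[e^+,a]]=a\bar v.$$
Axioms 1 and 2 follow. Together with (6), these formulas also give
$$h(a,bv)=[a,[b,v^+]],\qquad T(h(a,b),v)x=[v^-,h(a,b)]=-[a,b\bar v].\tag{8}$$
So $h(a,bv)-h(b,av)=[[a,b],v^+]=T(h(a,b),e)v$, which is axiom 3.

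The derivation $\operatorname{ad}[e^-,v^+]$ sends $a$ to $av$ and $x$ to $T(v,e)x$. Applying it to $[a,b]\in kx$ gives
$$[av,b]=[a,b\bar v].\tag{9}$$
By (8), this is axiom 4. The form $T(h(a,b),e)=-g([y,a],b)$ is nondegenerate. If $X=0$ we are done, so assume $X\ne0$.

### 5.3. Axioms 5–9

Let $a\in X$ and let $\alpha$ be an $a$-exponential. Then $\alpha c=c+\lambda x$ for some $\lambda$. For $0\neq b\in X$, apply $\alpha$ to $[c,[y,b]]=0$. The $X$-component of the result is $-\lambda b$, so $\lambda=0$. Likewise $\alpha d=d$.

So $\alpha$ preserves the second grading, and therefore fixes every $v$ and $v^-$. Write
$$\alpha y=y+[a,y]+\ell+\tilde a+\cdots,\qquad\ell\in L_{0,0},\ \tilde a\in X,$$
and put $\vartheta=\operatorname{ad}\ell|_V$. Then
$$\alpha v^+=[\alpha y,v]=v^++[a,v^+]+\vartheta v.\tag{10}$$
Let $G$ be the set of all pairs $(a,\vartheta)$ obtained in this way. By Proposition 3, every $a\in X$ occurs. By Lemma 2, every extremal element $y+[a,y]+\ell+\cdots$ of $L'_0$ gives such a pair. For $\vartheta\in\operatorname{End}V$ put
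$$\vartheta^v(w)=Q(v)\vartheta w-T(v,w)\vartheta v+T(\vartheta v,w)v.$$

**Lemma 6.** *Let $(a,\vartheta),(b,\eta)\in G$ and $\lambda\in k$.*

(a) *$G$ contains $(0,\lambda\,\mathrm{id})$, $(\lambda a,\lambda^2\vartheta)$ and $(a+b,\ v\mapsto\vartheta v+\eta v+h(a,bv))$.*

(b) *For some $\nu\in k$ and all $v$, we have $2\vartheta v=h(a,av)+\nu v$ and $T(\vartheta v,v)=\nu Q(v)$.*

(c) *$a\,\vartheta(v)=(a\,\vartheta(e))v$.*

(d) *$G$ contains $\bigl(av,\ w\mapsto\overline{\vartheta^v(\bar w)}\bigr)$.*

*Proof.* (a) Apply (10) to $\exp(-\lambda x)$, to a scaled exponential, and to a product of exponentials, using (8).

(b) For the first identity, apply (4) with $n=2$ to $v^+$. For the second, apply $\alpha$ to (7) and compare coefficients of $x$, using $\alpha H=H-a+\nu x$.

(c) Write $b^\circ=[b,e^+]$. The map $b\mapsto b^\circ$ is injective, and $[[b,y],v]=[b,v^+]=(bv)^\circ$. Also $\alpha b^\circ=b^\circ+h(a,b)$. Apply $\alpha$ to $[y,b^\circ]=0$ and take the component in $L_0$:
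$$[\ell,b^\circ]=-(a\,h(a,b))^\circ.\tag{11}$$
Doing the same with $[y,v^+]=0$ and using (11) gives $a\,\vartheta(v)-a\,h(a,av)+\tilde av=0$. By (b), this says $a\,\vartheta(v)=(\tilde a+\nu a)v$. Putting $v=e$ identifies $\tilde a+\nu a$ as $a\,\vartheta(e)$.

(d) Let $G'\subseteq X'\times\operatorname{End}V$ be defined like $G$, with the two hyperbolic pairs interchanged. The element
$$z=\omega\bigl(d+[v,d]+Q(v)x\bigr)=d+[v^+,d]+Q(v)y$$
is extremal and has total degree $i+j=2$. Lemma 2 for the pair $(c,d)$ gives an automorphism $\beta=1+\operatorname{ad}v^++\cdots$ that preserves total degree and sends $d$ to $z$.

The map $\alpha$ fixes pointwise the part $kx\oplus V\oplus kc$ of total degree $-2$. So $\beta^{-1}\alpha\beta$ fixes $x$. The extremal element $\beta^{-1}\alpha\beta(d)=\beta^{-1}\alpha z$ therefore commutes with $x$ and lies in $L_{\le0}$. Sorted by total degree,
$$\alpha z=z+\bigl([[a,v^+],d]+Q(v)[a,y]\bigr)+\bigl(Q(v)\ell-(\vartheta v)^-\bigr)+\cdots.$$
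Hence the $L_0$-component of $\beta^{-1}\alpha z$, which is extremal by Lemma 1, is
$$d+[[a,v^+],d]+\hat\ell+\cdots,\qquad\hat\ell=Q(v)\ell+[v^+,(\vartheta v)^-].$$
By (6), $\operatorname{ad}\hat\ell|_V=\vartheta^v$. So $([a,v^+],\vartheta^v)\in G'$.

For $v=e$, the element $z$ is unchanged when the two pairs are interchanged. So the same argument, with $e$ in place of $v$, leads back from $G'$ to $G$. Since $[[a,v^+],e^-]=av$, it gives $(av,(\vartheta^v)^e)\in G$.

Finally, $\zeta=\vartheta^v$ satisfies $T(\zeta w,w)=\nu Q(v)Q(w)$ by (b). Polarizing gives $T(\zeta\bar w,e)=T(\zeta e,w)$. Therefore
$$\overline{\zeta\bar w}=T(\zeta e,w)e-T(w,e)\zeta e+\zeta w=\zeta^e(w).\qquad∎$$

Assume that $(0,s)\in G$ only for scalar $s$. By (b), this is automatic in characteristic other than 2. The remaining case is treated in §6.3.

Two $a$-exponentials differ by a $0$-exponential, so $a$ determines $\vartheta$ up to adding a scalar. Fix $\delta\in V$ with $T(e,\delta)=1$. Let $\theta(a,\cdot)$ be the unique $\vartheta$ with $(a,\vartheta)\in G$ and $T(\vartheta e,\delta)=0$. Axiom 5 is clear. Axioms 6 and 7 follow from (a), axiom 8 from (d), and axiom 9 from (c). ∎

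## 6. The exceptional cases in characteristic 2

### 6.1. Uniqueness of exponentials can fail

Let $\operatorname{char}k=2$. Let $M$ have an alternating form $B$ with symplectic basis $e_r,f_r$, where $1\le r\le3$. Regard $u\wedge v$ as the map $m\mapsto B(u,m)v+B(v,m)u$. Then $\Lambda^2M$ is a Lie algebra. Its derived algebra is the simple algebra $\mathfrak{psl}_4(k)$, on which $\mathrm{Sp}(M)$ acts (compare [CE]).

The root elements $x=e_1\wedge e_2$ and $y=f_1\wedge f_2$ form a hyperbolic pair. The transvection $m\mapsto m+B(m,e_1)e_1$ induces a $0$-exponential sending $y$ to $y+e_1\wedge f_2$. It is not of the form $\exp(\lambda x)$, which sends $y$ to $y+\lambda\xi+\lambda^2x$.

### 6.2. Completion of Theorem B

By symmetry, suppose $(0,r,0)\in A$ with $r\neq0$. Letters (a)–(e) refer to Lemma 5. By (b), the characteristic is 2 and both cross products are alternating.

Choose $(a,s,n)\in A$ with $T(a,r)=1$. Then $(a,s+r,n+1)\in A$. By (d), the set $A'$ contains $(s,na,*)$, $(r,0,0)$ and $(s+r,(n+1)a,*)$. Add the first two and compare with the third using (5). This gives $(0,u,0)\in A'$, where $u=a+s\times r$ satisfies $T(u,r)=1$. By (e), for $b\in J$ and $f\in J'$,
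$$b\times(r\times f)=T(b,f)r+T(b,r)f,\qquad f\times(u\times b)=T(b,f)u+T(u,f)b.$$

Let $W=r^\perp\subseteq J$. These identities show that $w\mapsto\hat w=u\times w$ is a bijection from $W$ onto $u^\perp\subseteq J'$, with inverse $f\mapsto r\times f$. They also show that
$$w\times w'=B(w,w')r,\qquad\hat w\times\hat w'=B(w,w')u,\qquad\text{where }B(w,w')=T(w,\hat w').$$
So $B$ is alternating. Choose a quadratic form $P$ on $W$ with polar form $B$, and put
$$(\lambda u+w)^\sharp=P(w)r+\lambda\hat w,\qquad(\lambda r+\hat w)^\sharp=P(w)u+\lambda w,$$
$$N(\lambda u+w)=N(\lambda r+\hat w)=\lambda P(w).$$
The maps $\sharp$ polarize to the given cross products. Identities (P1) and (P2) hold by inspection over every extension field, so (P3) and (P4) follow as before. Section 4.3 applies unchanged.

It remains to check that $(a,a^\sharp,N(a))\in A$ for $a=\lambda u+w$; the case of $A'$ is symmetric. By Lemma 1, $(0,\mu r,0)\in A$ and $(0,\mu u,0)\in A'$ for all $\mu\in k$. So we can choose $(\hat w,t,m)\in A'$ with $t\in W$. Adding $(r,0,0)$ gives $(\hat w+r,t+w,m)\in A'$.

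Apply (d) to these two triples and add the results. This gives a triple $(w,\mu r,*)\in A$, and we may adjust $\mu$ to be $P(w)$. Now add $(\lambda u,0,0)$, which lies in $A$ by (d) and (b). We obtain $(a,a^\sharp,n)\in A$, and $n=T(a,a^\sharp)=N(a)$ by (b). ∎

### 6.3. Completion of Theorem C

Suppose $X\ne0$ and $(0,s)\in G$ with $s$ not scalar. Letters (a)–(d) now refer to Lemma 6. By (b), the characteristic is 2 and $T(sv,v)=0$ for all $v$.

**The space $V$ is a quaternion algebra.** As right operators on $X$, the elements of $V$ satisfy $v\bar v=Q(v)$ and $v\bar w+w\bar v=T(v,w)$. If $v$ acts as zero, then so does $\bar v$ by (9), and hence $v=0$. So we may regard $V$ as a space of operators on $X$, with $e=1$.

Put $\mathbf i=s(e)$. Subtracting (c) for $(a,\vartheta)$ from (c) for $(a,\vartheta+s)$ gives $s(v)=\mathbf iv$. Thus $\mathbf i\notin k$, and $T(\mathbf i,1)=0$. Choose $\mathbf j\in V$ with $T(\mathbf j,1)=0$ and $T(\mathbf i,\mathbf j)=1$. Then
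$$\mathbf i^2,\mathbf j^2\in k,\qquad\mathbf{ij}+\mathbf{ji}=1,\qquad\mathbf{ij}=s(\mathbf j)\in V,\qquad T(\mathbf{ij},1)=T(\mathbf j,se)=1.$$
So $1,\mathbf i,\mathbf j,\mathbf{ij}$ span a quaternion algebra on which $T$ is nondegenerate. A vector $w$ orthogonal to it commutes with $\mathbf i$ and $\mathbf j$, and satisfies $\mathbf{ij}w=w(1+\mathbf{ij})$. Hence $w=0$. So $V$ is this quaternion algebra, with norm $Q$ and standard involution $v\mapsto\bar v$, and $X$ is a right $V$-module.

**The pairs in $G$.** By (8) and axiom 3,
$$h(a,bv)=h(a,b)v,\qquad h(b,a)=\overline{h(a,b)}.$$
Let $(a,\vartheta)\in G$, with $\ell$ as in §5.3 and $[\ell,y]=\kappa y$. Applying $\operatorname{ad}\ell$ to $[b,v^+]=(bv)^\circ$ and using (11) gives
$$b\,\vartheta(v)=\bigl(a\,h(a,b)+[\ell,b]+\kappa b\bigr)v\qquad\text{for all }b\in X.$$
So $\vartheta$ is left multiplication by $\pi=\vartheta e$, and we write the pair as $(a,\pi)$. By (b), $h(a,a)=\pi+\bar\pi$.

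Substituting $T(v,w)=v\bar w+w\bar v$ into the definition of $\vartheta^v$ gives $\vartheta^v(w)=w\bar v\bar\pi v$. Hence
$$\overline{\vartheta^v(\bar w)}=\bar v\pi v\,w,\tag{12}$$
and (d) says that $(av,\bar v\pi v)\in G$.

**The choice of $\theta$.** The algebra $V$ is semisimple, so $X$ is a projective $V$-module. Thus there are $a_r\in X$ and $V$-linear maps $f_r:X\to V$ with $a=\sum_ra_rf_r(a)$, the sum being finite for each $a$. Order the indices, choose $(a_r,\pi_r)\in G$, and put
$$S(a,b)=\sum_r\overline{f_r(a)}\,\pi_r\,f_r(b)+\sum_{r<t}\overline{f_r(a)}\,h(a_r,a_t)\,f_t(b),\qquad\theta(a,v)=S(a,a)v.$$
By (a) and (d), $(a,S(a,a))\in G$, so $\theta(a,\cdot)$ comes from an $a$-exponential.

The form $S$ is sesquilinear, and $h(a,b)=S(a,b)+\overline{S(b,a)}$. Axioms 5, 6 and 9 are immediate. Axiom 7 holds because $S(b,a)+\overline{S(b,a)}\in k$. Axiom 8 follows from (12) and $S(av,av)=\bar vS(a,a)v$. Subtracting $T(S(a,a),\delta)v$ from $\theta(a,v)$ preserves all of this and gives the same normalization as in §5.3. ∎
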